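\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}[problem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ad}{\overline{\rm d}}
\newcommand{\E}{\mathbb E}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ITM}{{\rm ITM}}
\newcommand{\Lam}{\Lambda}

\title{From degree-bounded to fractionally $\chi$-bounded classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph of large fractional chromatic number contains one of three induced subgraphs: a large clique, a $C_4$-free graph of large average degree, or the incidence graph between the leaves and the nodes of a large complete tree. None of the three outcomes can be omitted. It follows that a hereditary degree-bounded class is fractionally $\chi$-bounded as soon as it omits one bipartite graph with laminar neighborhoods, for instance one half-graph. The $n$-vertex graphs of such a class have chromatic number at most $f(\omega)(1+\ln n)$, and shift graphs show that this order is best possible. As an application, for classes omitting such a graph, the fractional form of the $\chi$-boundedness hypothesis in the characterization of weakly $\chi_p$-bounded classes follows from the other hypothesis.
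\end{abstract}

\section{Introduction}

A hereditary class of graphs is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number. Since the work of Gy\'arf\'as \cite{Gy}, the main question about this notion has been which induced subgraphs must appear in a graph with large chromatic number and no large clique. Scott proposed the following answer.

\begin{conjecture}[Scott \cite{Sc}]\label{conj:scott}
For every graph $F$, the graphs with no induced subdivision of $F$ form a $\chi$-bounded class.
\end{conjecture}

Pawlik et al.\ \cite{Pa} refuted this with the graphs of Burling \cite{Bu}. Walczak \cite{Wa} then showed that it fails even for the fractional chromatic number $\chi_f$. On the other hand, K\"uhn and Osthus \cite{KO} proved it for graphs with no $K_{s,s}$ subgraph, by bounding their average degree. A hereditary class is called \emph{degree-bounded} if, for every $s$, its members with no $K_{s,s}$ subgraph have bounded average degree; see the survey \cite{DM}. These classes are described by the next result.

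\begin{lemma}[Kwan, Letzter, Sudakov and Tran \cite{KLST}; McCarty \cite{Mc}]\label{lem:mc}
For all integers $s$ and $d$, every graph of sufficiently large average degree contains, as an induced subgraph, $K_s$, or $K_{s,s}$, or a $C_4$-free graph of average degree at least $d$.
\end{lemma}

Jiang, Ne\v set\v ril and Ossona de Mendez \cite{JNO} extended $\chi$-boundedness to the low tree-depth chromatic numbers $\chi_p$, where $\chi_1=\chi$. They call a hereditary class \emph{weakly $\chi_p$-bounded} if $\chi_p(G)$ is bounded on it by a function of the largest $t$ such that $G$ has a $(\le p-1)$-subdivision of $K_t$ as a subgraph. Let $\ITM_r^e(\mathscr C)$ be the class of graphs whose $r$-subdivision is an induced subgraph of a member of $\mathscr C$, and let $\ad$ denote the average degree.

\begin{lemma}[\cite{JNO}]\label{lem:jno}
A hereditary class $\mathscr C$ is weakly $\chi_p$-bounded for every $p$ if and only if it is $\chi$-bounded and $\ad(\ITM_r^e(\mathscr C))<\infty$ for every $r\geq1$.
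\end{lemma}

Their proof shows that the second condition alone takes care of all $p\ge2$. It also takes care of $p=1$ when some complete bipartite graph is missing from $\mathscr C$, but Burling graphs show that it does not do so in general. Thus, in Conjecture~\ref{conj:scott} as in Lemma~\ref{lem:jno}, the whole difficulty lies with graphs that contain large bicliques. In this paper we ask how the bicliques must be arranged if they are to force many colors. For fractional colorings, we show that they must be nested along a deep and highly branching tree.

\begin{definition}
A bipartite graph is \emph{laminar} if it has a bipartition $(P,Q)$ such that the neighborhoods of any two vertices of $P$ are nested or disjoint.
\end{definition}

\begin{definition}
For $k\geq 2$, the bipartite graph $\Lam_k$ has a vertex $b_u$ for each non-empty word $u$ of length at most $k$ over $\{1,\dots,k\}$, and a vertex $a_x$ for each word $x$ of length $k$. The vertices $b_u$ and $a_x$ are adjacent if $u$ is a prefix of $x$.
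\end{definition}

The graphs $\Lam_k$ are laminar, and every laminar graph is an induced subgraph of one of them (Lemma~\ref{lem:univ}). Bicliques are laminar. So is the \emph{half-graph} of order $k$, which has vertices $a_1,\dots,a_k,b_1,\dots,b_k$ and edges $a_ib_j$ for $i\le j$. Our main result is the following.

\begin{theorem}\label{thm:main}
For all integers $\kappa\ge1$, $k\ge2$ and $d\geq 1$ there is a number $\varphi$ such that every graph $G$ with $\chi_f(G)>\varphi$ contains, as an induced subgraph,
\begin{enumerate}[\rm (i)]
\item the complete graph $K_{\kappa+1}$, or
\item a $C_4$-free graph of average degree at least $d$, or
\item the graph $\Lam_k$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:mc} gives the same statement with a biclique in place of $\Lam_k$. For classes of graphs, Theorem~\ref{thm:main} reads as follows.

\begin{theorem}\label{thm:class}
Let $\mathscr C$ be a hereditary degree-bounded class that omits some laminar graph. Then there is a function $f$ such that every $G\in\mathscr C$ satisfies
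\[
\chi_f(G)\le f(\omega(G))\qquad\text{and}\qquad \chi(G)\le f(\omega(G))\,(1+\ln|G|).
\]
\end{theorem}

Theorem~\ref{thm:class} applies to every \emph{edge-stable} degree-bounded class, since an edge-stable class omits a half-graph. Du and McCarty \cite{DM} ask how large the chromatic number of an $n$-vertex triangle-free graph can be in a degree-bounded class. For classes omitting a laminar graph the answer is $O(\log n)$, and this order is attained (Proposition~\ref{prop:shift}). In the two settings from which we started, we obtain the next corollary.

\begin{corollary}\label{cor:itm}
Let $\mathscr C$ be a hereditary class that omits some laminar graph. If $\ad(\ITM_1^e(\mathscr C))<\infty$, and in particular if $\mathscr C$ excludes all induced subdivisions of some graph, then the conclusion of Theorem~\ref{thm:class} holds for $\mathscr C$.
\end{corollary}

This falls short of removing the $\chi$-boundedness hypothesis from Lemma~\ref{lem:jno}: we obtain its fractional form, and its integral form up to a logarithmic factor. Under degree-boundedness alone the logarithm cannot be removed. Under the stronger hypothesis of Lemma~\ref{lem:jno} we leave the integral form open.

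The closest earlier results need more structure or give weaker bounds. Abrishami et al.\ \cite{Ab} proved that cliques and Burling graphs are the only causes of large chromatic number in string graphs, and more generally in $\rho$-controlled classes that exclude the short subdivisions of a fixed graph. Hickingbotham, Illingworth, Micek and Walczak \cite{HIMW} proved that a class closed under induced minors is $\chi$-bounded if and only if it omits a Burling graph. Nguyen, Scott and Seymour \cite{NSS} found stable sets of size $n/\operatorname{polylog}n$ in graphs with bounded clique number and an excluded induced subdivision. Among edge-stable classes, $\chi$-boundedness has been studied under width assumptions, such as bounded twin-width \cite{GPT}, and for set-defined classes \cite{Ad}.

The proof uses two tools from earlier work. In Section~\ref{sec:db} we derive a supply of dense pairs of stable sets from a theorem of Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}. In Section~\ref{sec:lam} we apply the intersection semilattice method of F\"uredi \cite{Fu}, which was used for $C_4$-free subgraphs in \cite{DKMR,Mc}. The new ingredient is the random process of Section~\ref{sec:frac}. It destroys the dense pairs by fair coin tosses, starting from the largest degrees, and so deals with all degree scales at once. Either it produces a stable set of linear size, or many vertices lose neighbors at many different scales, and these neighbors yield outcome (ii) or (iii). In Section~\ref{sec:ex} we show that the theorems are sharp in several respects.

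\section{Definitions and notations}

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, $\alpha(G)$ for its stability number, and $[r]$ for $\{1,\dots,r\}$. A graph is \emph{$C_4$-free} if it has no $4$-cycle as a subgraph, induced or not. Two vertices are \emph{twins} if they are non-adjacent and have the same neighbors. The $r$-subdivision of a graph is obtained by subdividing every edge exactly $r$ times. For a class $\mathscr C$, we write $\ad(\mathscr C)$ for the supremum of the average degrees of its members.

By linear programming duality, the following are equivalent:
\begin{itemize}
\item $\chi_f(G)\le\varphi$;
\item some random stable set of $G$ contains each vertex with probability at least $1/\varphi$;
\item for every assignment of non-negative weights to the vertices, some stable set has at least $1/\varphi$ of the total weight.
\end{itemize}
In the last condition it is enough to consider integer weights.

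\begin{lemma}\label{lem:univ}
Every laminar graph $F$ is an induced subgraph of $\Lam_k$ for all $k>|F|+1$.
\end{lemma}
\begin{proof}
Let $(P,Q)$ be as in the definition, and order $P$ by non-increasing degree. Use the vertices of $F$ as letters. To $p\in P$ assign the word that lists, in order, the earlier vertices of $P$ whose neighborhoods meet $N(p)$, followed by $p$. The neighborhoods of these earlier vertices all contain $N(p)$. To $q\in Q$ assign the word that lists $N(q)$ in order, padded to length $k$ with the letter $q$. The word of $p$ is a prefix of the word of $q$ exactly when $p\in N(q)$.
\end{proof}

\section{Degree-bounded classes of graphs}\label{sec:db}

In Sections~\ref{sec:db}--\ref{sec:frac} we fix integers $k\ge2$ and $d\ge4$. There is no loss in assuming $d\geq 4$ in Theorem~\ref{thm:main}. Let $\mathscr G_\kappa$ be the class of graphs that have none of the induced subgraphs (i)--(iii) of that theorem. We have to show that $\chi_f$ is bounded on $\mathscr G_\kappa$.

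\begin{lemma}\label{lem:twins}
The class $\mathscr G_\kappa$ is closed under taking induced subgraphs and under adding a twin of a vertex.
\end{lemma}
\begin{proof}
The first statement is clear. For the second, it suffices to check that the minimal forbidden induced subgraphs have no twins. This holds for $K_{\kappa+1}$ and $\Lam_k$. A minimal $C_4$-free graph of average degree at least $d$ has minimum degree at least $d/2\ge2$, so two twins in it would lie on a $4$-cycle.
\end{proof}

We shall use the following result.

\begin{lemma}[Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}]\label{lem:hmst}
There are constants $c>0$ and $D_0$, depending only on $d$, with the following property. For every integer $D\ge D_0$, every graph of average degree at least $D$ has an induced $C_4$-free subgraph of average degree at least $d$, or a subgraph with $D$ vertices and at least $cD^2$ edges.
\end{lemma}

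We take $D_0$ to be a power of $2$. By Lemma~\ref{lem:hmst} and the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST}, there is an integer $q\ge k$ such that
\begin{equation}\label{eq:q}
\begin{minipage}{0.85\textwidth}
every graph of average degree at least $q$ has a $K_{k,k}$ subgraph or an induced $C_4$-free subgraph of average degree at least $d$.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\kappa\geq2$, and assume that $\chi_f\le\psi$ on $\mathscr G_{\kappa-1}$. Put $\gamma=16c^4/\psi^2$. Let $D\ge D_0$ be an integer, and let $G\in\mathscr G_\kappa$ have a subgraph of average degree at least $D$. Then $G$ has disjoint non-empty stable sets $A$ and $B$ such that $|A\cup B|\le D$ and every vertex of either set has at least $\gamma D$ neighbors in the other.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hmst}, $G$ has an induced subgraph $F$ with $D$ vertices and at least $cD^2$ edges. Two applications of the Cauchy--Schwarz inequality show that $F$ has at least $16c^4D^4$ closed walks of length $4$. Hence there are vertices $a,b$ for which at least $16c^4D^2$ pairs $(x,y)\in N_F(a)\times N_F(b)$ are adjacent.

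The sets $N_F(a)$ and $N_F(b)$ induce graphs of $\mathscr G_{\kappa-1}$. Choose independently a random stable subset of each, containing every vertex with probability at least $1/\psi$. This shows that there are stable sets $A\subseteq N_F(a)$ and $B\subseteq N_F(b)$ with at least $\gamma D^2$ adjacent pairs in $A\times B$. No such pair uses a vertex of $A\cap B$, so we may assume that $A$ and $B$ are disjoint. Now repeatedly delete a vertex with fewer than $\gamma D$ neighbors in the other set. Fewer than $\gamma D^2$ edges are lost, so the sets do not become empty.
\end{proof}

\section{Laminar subgraphs of bipartite graphs}\label{sec:lam}

In this section we describe the configuration from which outcomes (ii) and (iii) will be extracted. We first need a fact about set systems. The \emph{length} of a chain of sets is its number of strict inclusions.

\begin{lemma}\label{lem:closure}
Let $\mathcal F$ be a family of subsets of a finite set $U$ that contains $U$, is closed under intersection, and has no chain of length greater than $t$. Let $h\geq1$. If $|U|\ge h2^{ht}$, then there is a set $W\subseteq U$ of size $h$ such that every member of $\mathcal F$ contains $W$ or contains fewer than $t$ elements of $W$.
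\end{lemma}
\begin{proof}
We use induction on $t$. If $t=0$ then $\mathcal F=\{U\}$, and any $W$ will do. Let $t>0$. If some $U'\in\mathcal F\setminus\{U\}$ has size at least $h2^{h(t-1)}$, apply the induction hypothesis to the family $\{J\cap U':J\in\mathcal F\}$.

Otherwise, write $\langle I\rangle$ for the smallest member of $\mathcal F$ containing $I$. Choose distinct elements $w_1,\dots,w_h$ in turn, so that $w_l$ lies in no set $\langle I\rangle\neq U$ with $I\subseteq\{w_1,\dots,w_{l-1}\}$. This is possible because fewer than $2^{h-1}h2^{h(t-1)}+h\le|U|$ elements are excluded at each step. Suppose that a member of $\mathcal F\setminus\{U\}$ contains $w_{l_1},\dots,w_{l_p}$, where $l_1<\dots<l_p$. Then
\[
\langle\emptyset\rangle\subsetneq\langle\{w_{l_1}\}\rangle\subsetneq\dots\subsetneq\langle\{w_{l_1},\dots,w_{l_p}\}\rangle\subsetneq U,
\]
and so $p<t$.
\end{proof}

An \emph{$r$-system} is a bipartite graph with a bipartition $(Y,Z_1\cup\dots\cup Z_r)$, where $Y\neq\emptyset$, the sets $Z_i$ are disjoint, and every $y\in Y$ has exactly one neighbor $z_i(y)$ in each $Z_i$. It comes with a positive weight function $w$ on $Y$. Two vertices $y,y'\in Y$ \emph{agree on} $J\subseteq[r]$ if $z_i(y)=z_i(y')$ for all $i\in J$. The \emph{$J$-cells} of a set $X\subseteq Y$ are the classes of this equivalence relation on $X$. We say that $J$ \emph{determines} $j$ on $X$ if $z_j$ is constant on every $J$-cell of $X$.

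\begin{lemma}\label{lem:system}
There are an integer $r$ and a number $\eta>0$, depending only on $k$ and $d$, with the following property. Consider an $r$-system in which, for all $i<j$, every set $X\subseteq Y$ on which $\{i\}$ determines $j$ satisfies $w(X)<\eta\, w(Y)$. Then the $r$-system contains an induced $\Lam_k$ or an induced $C_4$-free subgraph of average degree at least $d$.
\end{lemma}
\begin{proof}
Let $q$ be as in \eqref{eq:q}, and put
\[
s=\max(q,k^k),\qquad r=(q+1)2^{(q+1)k},\qquad \eta=(sr2^r)^{-r2^r}.
\]

We first homogenize the system, following F\"uredi \cite{Fu}. Start with $X=Y$. For $J\subseteq[r]$, let $\cl(J)$ be the set of indices that $J$ determines on $X$. Peel a copy of $X$ as follows: whenever $j\notin\cl(J)$ and $z_j$ takes fewer than $s$ values on some $J$-cell of the remaining set, remove this cell and mark it with $(J,j)$. If a non-empty set $X^*$ remains, we stop.

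Otherwise, the cells with some fixed mark $(J,j)$ carry at least $1/(r2^r)$ of the weight of $X$. Vertices in two different such cells do not agree on $J$. In each of these cells keep only the vertices with the value of $z_j$ of largest weight. Replace $X$ by the set of kept vertices, and start again. The weight of $X$ has been divided by at most $sr2^r$. Moreover $J$ now determines $j$, and all previous determinations persist.

So we stop after at most $r2^r$ replacements, with $w(X)\ge\eta\, w(Y)$ and $\emptyset\ne X^*\subseteq X$. We then have:
\begin{enumerate}[\rm (a)]
\item if $j\notin\cl(J)$, then $z_j$ takes at least $s$ values on every $J$-cell of $X^*$;
\item if $i<j$, then $j\notin\cl(\{i\})$.
\end{enumerate}
Call $J$ \emph{closed} if $\cl(J)=J$. Every set $\cl(J)$ is closed, and so is every intersection of closed sets. The set of all indices on which two vertices of $X$ agree is closed as well.

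Suppose first that there is a chain $J_0\subsetneq J_1\subsetneq\dots\subsetneq J_k$ of closed sets. Pick $j_l\in J_l\setminus J_{l-1}$ for each $l\in[k]$. We choose a vertex $y_u\in X^*$ for every word $u$ over $[k]$ of length at most $k$, in order of length. For the empty word the choice is arbitrary. Let $u$ have length $l\ge1$, and let $u'$ be its prefix of length $l-1$. Choose $y_u$ to agree with $y_{u'}$ on $J_{l-1}$, in such a way that $b_u=z_{j_l}(y_u)$ differs from the vertices already chosen for the other words of length $l$. This is possible by (a), as $s\ge k^k$. If $x$ has length $k$ and $u$ is its prefix of length $l$, then $y_x$ agrees with $y_u$ on $J_l$. Hence $b_u$ is the unique neighbor of $y_x$ in $Z_{j_l}$. The vertices $b_u$ and $a_x=y_x$ therefore induce $\Lam_k$.

Suppose now that there is no such chain. By Lemma~\ref{lem:closure}, there is a set $W'\subseteq[r]$ of size $q+1$ such that every closed set contains $W'$ or fewer than $k$ of its elements. Let $W$ be $W'$ without its largest element. Pick one vertex from each $W$-cell of $X^*$. Let $H$ be the subgraph induced by the picked vertices and their neighbors in $\bigcup_{i\in W}Z_i$.

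Every picked vertex has degree $q$ in $H$. For $i\in W$, the closed set $\cl(\{i\})$ does not contain $W'$, by (b). As $q\geq k$, it misses some $j\in W$. By (a), every vertex of $H$ in $Z_i$ thus has degree at least $s\ge q$. Finally, the indices on which two picked vertices agree form a closed set not containing $W'$, so these two vertices have fewer than $k$ common neighbors in $H$. Thus $H$ has minimum degree at least $q$ and no $K_{k,k}$ subgraph, and \eqref{eq:q} applies.
\end{proof}

\section{Fractionally $\chi$-bounded classes of graphs}\label{sec:frac}

Let $\kappa\ge2$, and assume that $\chi_f\le\psi$ on $\mathscr G_{\kappa-1}$. Let $\gamma$, $r$ and $\eta$ be as in Lemmas~\ref{lem:pair} and~\ref{lem:system}. Let $L$ be a power of $2$ that is sufficiently large in terms of $k$, $d$ and $\psi$. The constants hidden in the notation $O(\cdot)$ depend only on $k$, $d$ and $\psi$. Put
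\[
M=L^2,\qquad m=L^3,\qquad T=L^{11},\qquad \theta_0=LD_0 .
\]
Fix a graph $G\in\mathscr G_\kappa$ with $n\ge1$ vertices.

\subsection{A random process}

The process acts on \emph{copies} of the vertices of $G$. Two copies are adjacent if they are copies of adjacent vertices. By Lemma~\ref{lem:twins}, every finite set of copies induces a graph of $\mathscr G_\kappa$. The \emph{current graph} is induced by the copies that are present. Each copy has a \emph{generation} and a \emph{record}, which is a set of previously deleted copies adjacent to it. At the start there is one copy of each vertex, with generation $0$ and an empty record.

The process runs in phases indexed by powers of two $\theta$. The first index is at least $\max(n,\theta_0)$, each index is half the previous one, and the last is $\theta_0$. If a copy $z$ is deleted in phase $\theta$, we write $\theta(z)=\theta$. For a set $Q$ of deleted copies, put
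\[
\pi(Q)=\sum_{z\in Q}\frac1{\theta(z)}.
\]
The \emph{charge} of a copy is the value of $\pi$ on its record.

At the beginning of phase $\theta$, the current graph will have maximum degree at most $\theta$. The copies present at that moment are called \emph{old} during the phase, and the copies created in the phase are \emph{young}. Put $D=\theta/L$. The phase has three steps, in which all choices other than coin tosses follow some fixed rule.

\begin{description}
\item[Step 1.] As long as the current graph has a subgraph of average degree at least $D$, do the following. Take sets $A,B$ as in Lemma~\ref{lem:pair}, and toss a fair coin to decide which of them wins. The copies in $A\cup B$ are the \emph{participants} of the toss. Say that $A$ wins.

Delete the copies in $B$; they are \emph{losers}. Replace each $v\in A$ by two \emph{children}, which are new copies of the same vertex, of the next generation and with the same record as $v$. If $v$ is old, add the neighbors of $v$ in $B$ to the records of both children.

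Then \emph{discard} all copies of generation $m$. After that, discard copies of degree greater than $M\theta$ one at a time, until none is left.

\item[Step 2.] Every subgraph of the current graph now has a vertex of degree less than $D$. Orient the edges so that all out-degrees are less than $D$. As long as some copy has degree greater than $\theta/2$, delete it and add it to the records of its in-neighbors. The copies deleted in this step are \emph{heavy}.

\item[Step 3.] Delete, one at a time, the copies of charge at least $1/40$. They are \emph{ripe}.
\end{description}

After Step 2 the maximum degree is at most $\theta/2$, as the next phase requires. No copy has generation greater than $m$, and every toss uses up its participants, so the process has bounded length. The copies present at the end are the \emph{survivors}. A copy is \emph{final} if it is discarded, heavy, ripe or a survivor. Losers are not final. We count a copy among its own descendants.

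In one phase, the record of a copy and its ancestors receives at most $D$ elements in Step~1, since this happens only when an old copy wins. It receives fewer than $D$ elements in Step~2. Therefore
\begin{equation}\label{eq:record}
\text{each phase contributes at most $2/L$ to the charge of a copy.}
\end{equation}
Because of Step 3, and as $L\ge80$, no charge ever exceeds $1/20$.

\begin{lemma}\label{lem:fair}
Let $X$ be a set of copies present at some moment of phase $\theta$, and condition on the past. Let $N$ be the number of final descendants of $X$. Let $R$ be the total number of participations of descendants of $X$ in later tosses. Then
\[
\E N=|X|,\qquad \E R\le m|X|,\qquad \operatorname{Var}N\le\theta m|X|.
\]
If $X$ is the initial set of copies, then $\E R$ equals the expected sum of the generations of all final copies.
\end{lemma}
\begin{proof}
Consider the descendants of $X$ that are present or already final. In a toss, each participant is replaced by two copies or by none, with equal probability. So the number of these descendants is a martingale, which gives $\E N=|X|$.

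Each participation increases the expected sum of their generations by exactly $1$. At the end this sum is at most $mN$. This gives the statements about $R$.

If $x$ descendants of $X$ participate in a toss, the martingale changes by at most $x$, and $x\le\theta$. The variance of $N$ is the expected sum of the squares of the changes, so it is at most $\theta\,\E R$.
\end{proof}

\begin{lemma}\label{lem:loss}
The expected number of heavy copies is at most $n/5$, and the expected number of discarded copies is $O(n/L)$.
\end{lemma}
\begin{proof}
Consider the sum of the charges of all copies that are present or already final. By Lemma~\ref{lem:fair}, its expected value at the end is at most $n/20$. It never decreases in expectation. A heavy copy has more than $\theta/2-D\ge\theta/4$ in-neighbors, so its deletion increases the sum by at least $1/4$. Each participation of an old copy increases the expected sum by at least $\gamma D/\theta=\gamma/L$. Hence there are at most $n/5$ heavy copies in expectation. Moreover, the total number $R_0$ of participations of old copies satisfies
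\begin{equation}\label{eq:old}
\E R_0\le \frac{Ln}{20\gamma}.
\end{equation}

Now fix a phase $\theta$. During Step 1, let $\Phi$ be the number of edges of the current graph with at least one young end. Initially $\Phi=0$. Consider a toss for $(A,B)$ with $x$ old participants, and let $e(A,B)$ be the number of edges between $A$ and $B$. These edges disappear. Since $A$ and $B$ are stable, every other edge that meets $A\cup B$ has exactly one end in it. With equal probability such an edge disappears or is replaced by two edges with a young end. An old copy has at most $\theta$ old neighbors, so at most $\theta x$ edges meeting $A\cup B$ were not yet counted in $\Phi$. Thus the expected change of $\Phi$ in the toss is at most
\[
\theta x-e(A,B)\le\theta\Bigl(x-\frac{\gamma}{2L}|A\cup B|\Bigr).
\]
Discarding a copy never increases $\Phi$. Discarding a copy of degree greater than $M\theta$ decreases it by at least $(M-1)\theta$.

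Let $R$ be the total number of participations, and let $N_1$ be the number of copies discarded because of their degree. As $\Phi\ge0$, dividing by $\theta$ and summing over the phases gives
\[
\frac{\gamma}{2L}\,\E R+(M-1)\,\E N_1\le\E R_0 .
\]
By \eqref{eq:old}, we get $\E N_1=O(n/L)$ and $\E R=O(L^2n)$. By the last statement of Lemma~\ref{lem:fair}, the expected number of copies discarded because of their generation is at most $\E R/m=O(n/L)$.
\end{proof}

\subsection{Ripe copies}

We now show that ripe copies are not too numerous. Let $Y$ be the set of ripe copies, and let $Z$ be the set of losers and heavy copies. Order $Y\cup Z$ by time of deletion. The losers of one toss are pairwise non-adjacent, and are ordered arbitrarily. The record of a copy $v\in Y$ consists of earlier neighbors of $v$ in $Z$. For $x\in Y\cup Z$, define
\[
a(x)=\pi\bigl(\{\text{earlier neighbors of $x$ in }Y\cup Z\}\bigr),\qquad
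b(x)=\frac{|\{\text{later neighbors of $x$ in }Y\}|}{\theta(x)} .
\]
A copy $z\in Z$ is \emph{good} if $a(z)\le T$ and $b(z)\le T$. A copy $v\in Y$ is \emph{good} if $a(v)\le T$ and the good members of its record form a set $Q$ with $\pi(Q)\ge1/80$.

\begin{lemma}\label{lem:good}
If $\E|Y|\ge n/2$, then for some outcome of the process the number of good ripe copies is greater than $|Z|/T$.
\end{lemma}
\begin{proof}
Every member of $Y\cup Z$ is final or is a loser. So $\E|Y\cup Z|\le(m+1)n$ by Lemma~\ref{lem:fair}.

Consider the moment just after the deletion of a copy $x\in Y\cup Z$. For a loser, take the moment just after the winners have been replaced by their children. At most $2M\theta(x)$ neighbors of $x$ are then present, and all later neighbors of $x$ in $Y\cup Z$ are their descendants. Condition on the past at this moment, which determines $a(x)$. By Lemma~\ref{lem:fair}, the expected number of later neighbors of $x$ in $Y\cup Z$ is at most $2M(m+1)\theta(x)$, and
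\[
\E\, b(x)\le 2M,\qquad \E\, b(x)^2\le4M^2+2mM .
\]
The sum of all the values $a(x)$ equals the sum over $x$ of the number of later neighbors of $x$ in $Y\cup Z$ divided by $\theta(x)$. Summing the conditional estimates over $x$, we obtain
\[
\E\sum_{x\in Y\cup Z}a(x)=O(L^8n),\qquad
\E\sum_{z\in Z}a(z)b(z)=O(L^{10}n),\qquad
\E\sum_{z\in Z}b(z)^2=O(L^8n).
\]

Let $Z_{\rm bad}$ be the set of members of $Z$ that are not good. If $v\in Y$ is not good, then $a(v)>T$, or the members of $Z_{\rm bad}$ contribute more than $1/80$ to the charge of $v$. Hence the number of ripe copies that are not good is at most
\[
\frac1T\sum_{v\in Y}a(v)+80\sum_{z\in Z_{\rm bad}}b(z)
\le\frac1T\sum_{v\in Y}a(v)+\frac{80}T\sum_{z\in Z}\bigl(a(z)b(z)+b(z)^2\bigr).
\]
The expectation of the right side is $O(n/L)$. So the expected number of good ripe copies is at least $n/3$, which is greater than $\E|Z|/T$.
\end{proof}

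\begin{lemma}\label{lem:sample}
For every outcome of the process, the number of good ripe copies is at most $|Z|/T$.
\end{lemma}
\begin{proof}
Suppose that, for some outcome, the set $Y_0$ of good ripe copies satisfies $|Y_0|>|Z|/T$. We shall find an induced $r$-system that contradicts Lemma~\ref{lem:system}. Put
\[
\beta=\frac1{80\psi},\qquad g=\Bigl\lfloor\frac{\beta L}{8r}\Bigr\rfloor,\qquad p=\frac1{4r(r+1)T}.
\]

Let $v\in Y_0$. Its neighbors induce a graph of $\mathscr G_{\kappa-1}$, so its record contains a stable set $Q(v)$ of good copies with $\pi(Q(v))\ge\beta$. We claim that there are sets $Q_1(v),\dots,Q_r(v)\subseteq Q(v)$ with $\pi(Q_i(v))\ge\beta/(4r)$ for all $i$, such that
\begin{equation}\label{eq:gap}
\theta(z)\ge2^g\,\theta(z')\qquad\text{whenever $i<j$, $z\in Q_i(v)$ and $z'\in Q_j(v)$.}
\end{equation}
Indeed, go through the phases in order. Put the members of $Q(v)$ deleted in these phases into $Q_1(v)$ until $\pi(Q_1(v))\geq\beta/(4r)$. Then skip $g$ phases, start $Q_2(v)$, and so on. By \eqref{eq:record}, each set together with the following gap uses a part of $Q(v)$ on which $\pi$ is at most $\beta/(4r)+2/L+2g/L\le3\beta/(4r)$. So all $r$ sets can be formed.

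Make the following independent random choices. Select each $v\in Y_0$ with probability $p/\theta(v)$. Select each $z\in Z$ with probability $rp/\theta(z)$, and give every selected $z$ a uniformly random color in $[r]$. Define the weight of $v\in Y_0$ to be $w(v)=\theta(v)$.

For $v\in Y_0$ and $(z_1,\dots,z_r)\in Q_1(v)\times\dots\times Q_r(v)$, consider the event that
\begin{enumerate}[\rm (a)]
\item $v$ is selected, and each $z_i$ is selected with color $i$;
\item no selected copy outside $\{v,z_1,\dots,z_r\}$ is an earlier neighbor of one of $v,z_1,\dots,z_r$;
\item for each $i$, the selected later neighbors of $z_i$ in $Y_0\setminus\{v\}$ have total weight at most $\theta(z_i)$.
\end{enumerate}
Conditions (b) and (c) are independent of (a). Since $v,z_1,\dots,z_r$ are good, (b) fails with probability at most $(r+1)rpT=1/4$. The weight in (c) has expectation at most $p\,b(z_i)\theta(z_i)\le pT\theta(z_i)$. By Markov's inequality, (c) fails with probability at most $rpT\le1/4$. So the event has probability at least
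\[
\frac12\cdot\frac p{\theta(v)}\prod_{i=1}^r\frac p{\theta(z_i)}.
\]
For a fixed $v$, the events for different tuples are disjoint by (b). Let $Y'$ be the set of those $v$ for which one of them occurs, and denote the corresponding tuple by $(z_1(v),\dots,z_r(v))$. Then
\[
\E\,w(Y')\ge\frac12\,p^{r+1}\Bigl(\frac\beta{4r}\Bigr)^r|Y_0|,
\qquad
\E\sum_{z\in Z\text{ selected}}\theta(z)=rp|Z|<T|Y_0| .
\]
Put $K=2Tp^{-(r+1)}(4r/\beta)^r$. We can fix the random choices so that
\begin{equation}\label{eq:K}
\sum_{z\in Z\text{ selected}}\theta(z)<K\,w(Y').
\end{equation}
In particular $Y'\neq\emptyset$.

Let $Z_i=\{z_i(v):v\in Y'\}$. These sets are disjoint, as they have different colors. Consider an edge between two copies of $Y'\cup Z_1\cup\dots\cup Z_r$. Suppose that its later end is $z_i(v)$ for some $v\in Y'$. By (b), its earlier end is one of $v,z_1(v),\dots,z_r(v)$. This is impossible, because $Q(v)$ is stable and $v$ is later than $z_i(v)$. So the later end is some $v\in Y'$, and by (b) the earlier end is one of $z_1(v),\dots,z_r(v)$. Hence $Y'\cup Z_1\cup\dots\cup Z_r$ induces an $r$-system.

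Let $z=z_j(v)$ with $v\in Y'$. Since $\theta(v)\le\theta(z)$, condition (c) shows that the neighbors of $z$ in $Y'$ have total weight at most $2\theta(z)$. Now let $i<j$, and suppose that $\{i\}$ determines $j$ on a set $X\subseteq Y'$. For $z\in Z_i$, the members of $X$ adjacent to $z$, if any, have a common neighbor $z'\in Z_j$, and $\theta(z')\le2^{-g}\theta(z)$ by \eqref{eq:gap}. Their total weight is therefore at most $2^{1-g}\theta(z)$. Summing over $z\in Z_i$ and using \eqref{eq:K}, we get
\[
w(X)<2^{1-g}K\,w(Y').
\]
The number $K$ is polynomial in $L$, while $g$ grows linearly with $L$. So $2^{1-g}K<\eta$ when $L$ is large enough. By Lemma~\ref{lem:system}, the $r$-system does not belong to $\mathscr G_\kappa$, which contradicts Lemma~\ref{lem:twins}.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $\kappa$ that $\chi_f$ is bounded on $\mathscr G_\kappa$. The graphs of $\mathscr G_1$ have no edges. Let $\kappa\ge2$, and run the process on a graph $G\in\mathscr G_\kappa$ with $n\geq1$ vertices.

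By Lemma~\ref{lem:fair}, the expected number of final copies is $n$. In expectation, at most $n/5$ of them are heavy and at most $n/10$ are discarded, by Lemma~\ref{lem:loss}. Fewer than $n/2$ are ripe, by Lemmas~\ref{lem:good} and~\ref{lem:sample}. So some outcome has at least $n/5$ survivors. They induce a graph of maximum degree at most $\theta_0/2$, and hence contain a stable set of size at least $n/(5\theta_0)$. Each vertex of $G$ has at most $2^m$ surviving copies. Therefore
\[
\alpha(G)\ge |G|/\varphi,\qquad\text{where }\varphi=5\theta_0\,2^m .
\]

The constant $\varphi$ does not depend on $G$. Given non-negative integer weights on a graph of $\mathscr G_\kappa$, replace each vertex by as many twins as its weight. By Lemma~\ref{lem:twins}, the inequality above applies to the resulting graph. So some stable set has at least $1/\varphi$ of the total weight, and $\chi_f\le\varphi$ on $\mathscr G_\kappa$.
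\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Lemma~\ref{lem:univ}, the class $\mathscr C$ omits some $\Lam_k$. As it is degree-bounded, its $C_4$-free members have average degree less than some integer $d$. Theorem~\ref{thm:main} with $\kappa=\omega(G)$ gives a number $\varphi\ge1$, depending only on $\mathscr C$ and $\omega(G)$, that bounds $\chi_f$ on $G$ and on its induced subgraphs. Removing a maximum stable set multiplies the number of vertices by at most $1-1/\varphi$. Hence $\chi(G)\le1+\varphi\ln|G|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:itm}]
K\"uhn and Osthus \cite[Theorem 2]{KO} proved that, for all $s$ and $t$, every graph with no $K_{s,s}$ subgraph and sufficiently large average degree contains an induced $1$-subdivision of a graph of average degree at least $t$. So $\mathscr C$ is degree-bounded when $\ad(\ITM_1^e(\mathscr C))<\infty$, and Theorem~\ref{thm:class} applies.

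For the special case, let $F$ be a graph. By Mader's theorem \cite{Ma}, every graph $H$ of sufficiently large average degree has a subdivision of $F$ as a subgraph. The $1$-subdivision of $H$ then contains an induced subdivision of $F$. So $\ad(\ITM_1^e(\mathscr C))<\infty$ if $\mathscr C$ excludes all induced subdivisions of $F$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The three outcomes}

Each outcome of Theorem~\ref{thm:main} is needed. Complete graphs have unbounded fractional chromatic number, and have neither outcome (ii) with $d\ge3$ nor outcome (iii). The graphs of Erd\H os \cite{Er} of girth at least $5$ with $\alpha(G)=o(|G|)$ contain no triangle, and they contain no $\Lam_3$, since $\Lam_3$ has a $4$-cycle. Finally, Walczak \cite{Wa} constructed triangle-free intersection graphs of segments with $\alpha(G)=o(|G|)$. These contain no induced subdivision of the $1$-subdivision of $K_5$, so their $C_4$-free induced subgraphs have bounded average degree by \cite{KO}.

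The hypothesis of Theorem~\ref{thm:class} is much weaker than the absence of a biclique, and it is weaker than edge-stability. For instance, no half-graph contains $\Lam_2$ as an induced subgraph, because $\Lam_2$ has an induced matching of size two.

\subsection{Shift graphs}

The \emph{shift graph} $S_N$ has as vertices the pairs $(a,b)$ with $1\le a<b\le N$, and its edges join $(a,b)$ to $(b,c)$. It is triangle-free and has chromatic number $\lceil\log_2N\rceil$ \cite{EH}. The next proposition shows that $\chi_f$ cannot be replaced by $\chi$ in Theorem~\ref{thm:main}, and that the logarithm in Theorem~\ref{thm:class} is necessary.

\begin{proposition}\label{prop:shift}
The induced subgraphs of shift graphs form a degree-bounded class that omits the half-graph of order $18$.
\end{proposition}
\begin{proof}
The edges of $S_N$ are partitioned into bicliques, one for each $b$, between the pairs ending with $b$ and the pairs beginning with $b$. Each vertex lies in two of them. In an induced subgraph $H$ with no $K_{s,s}$ subgraph, each of these bicliques has a side with fewer than $s$ vertices. So it has at most $s-1$ times as many edges as vertices, and $H$ has at most $2(s-1)|H|$ edges.

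Suppose that $a_1,\dots,a_{18},b_1,\dots,b_{18}$ induce a half-graph. For $i<j$, either the second entry of $a_i$ is the first entry of $b_j$, or the first entry of $a_i$ is the second entry of $b_j$. As the Ramsey number $R(4,4)$ is $18$, there are indices $i_1<i_2<i_3<i_4$ for which the same alternative always holds, say the former. Then the second entry of $a_{i_3}$ equals the first entry of $b_{i_4}$, hence the second entry of $a_{i_1}$, hence the first entry of $b_{i_2}$. So $a_{i_3}$ is adjacent to $b_{i_2}$, a contradiction.
\end{proof}

\section{Conclusion}

In a degree-bounded class, large fractional chromatic number without large cliques requires all laminar graphs to be present. For the ordinary chromatic number there is at least one further cause, namely shift graphs. However, shift graphs contain induced $1$-subdivisions of arbitrarily large bicliques, so they are excluded by the second condition of Lemma~\ref{lem:jno}. This suggests the following strengthening of Corollary~\ref{cor:itm}, which we have not been able to prove.

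\begin{problem}
Let $\mathscr C$ be a hereditary class that omits some laminar graph and satisfies $\ad(\ITM_r^e(\mathscr C))<\infty$ for all $r\ge1$. Is $\mathscr C$ $\chi$-bounded, and hence weakly $\chi_p$-bounded for every $p$?
\end{problem}

Our proof loses an exponential at each step of the induction on the clique number. When the omitted laminar graph is a biclique, a polynomial bound follows from the theorem of Gir\~ao and Hunter \cite{GH}.

\begin{problem}
Can the function $f$ in Theorem~\ref{thm:class} always be taken to be a polynomial?
\end{problem}

\end{document}
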